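\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Int}{\operatorname{int}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Majorization and Scaling Limits of the Boundary Sandpile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Aleksanyan and
Shahgholian on the boundary sandpile with a point source in $\Z^d$
$(d\geq 2)$. Along subsequences, the scaled visited sets converge to a
Lipschitz domain, and the scaled odometers converge to its Green's
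function, which is directionally monotone and Lipschitz away from the
source. The proof rests on the observation that the odometer decreases in
the order of weak majorization, so that the toppled set is described by a
uniformly Lipschitz gauge. It uses no minimality principle, abelian
property, Green's function asymptotics or discrete Harnack inequality.

The same argument recovers the Lipschitz regularity of the boundary of the
scaling limit of the Abelian sandpile.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

\subsection{Background}
The boundary sandpile was introduced by Aleksanyan and Shahgholian
\cite{AS} as a lattice version of balayage onto a free boundary. As in the
divisible sandpile \cite{LP}, mass is continuous and spreads by topplings.
Here, however, all of it ends up on the boundary of the visited region, and
no site may keep more than a given amount. The main theorem of \cite{AS}
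describes the subsequential scaling limits generated by a point mass.

The proof in \cite{AS} has several stages. The abelian property leads to a
minimality principle, which is combined with the moving plane method to
show that the odometer is monotone in certain directions. The size of the
cluster and the gradient of the odometer are estimated through asymptotics
of the lattice Green's function. A Harnack chain bounds the odometer from
below, and this identifies the limit of the visited sets. Lastly, cones
chosen according to the position of a boundary point give the regularity
of the limiting boundary.

In later work, Feldman and Smart \cite{FS} used viscosity solutions to
identify the limiting free boundary condition for a closely related
problem, with Dirichlet data in place of the source. A perturbed model with
spherical limits is studied in \cite{AS2}. For the planar Abelian sandpile,
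Kalinin \cite{K}, following Shmalo, gives a concise form of the reflection
argument in the coordinate directions, based on the least action principle
of \cite{FLP}. Our purpose is to prove the theorem of \cite{AS} directly
from the toppling rule.

\subsection{The model}

\subsubsection{Constants}
We assume $d\geq 2$. The letters $c$ and $C$ denote positive constants that
depend only on $d$ and may differ between occurrences.

\subsubsection{Lattice notation}
We write $|x|$, $|x|_1$, $|x|_\infty$ for the Euclidean, $\ell^1$ and
$\ell^\infty$ norms, and $x\sim y$ if $x,y\in\Z^d$ and $|x-y|=1$. The
\emph{boundary} $\partial V$ of $V\subset\Z^d$ consists of the sites of $V$
with a neighbour outside $V$, and the \emph{interior} is
$\Int V=V\setminus\partial V$. Put
$$
Pf(x)=\frac1{2d}\sum_{y\sim x}f(y),\qquad \Delta f=Pf-f .
$$
For functions on $\R^d$ and $h>0$ put
$$
\Delta^hf(x)=\frac1{2dh^2}\sum_{e\sim 0}\big(f(x+he)-f(x)\big),
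\qquad \Delta^0=\frac1{2d}\sum_{i=1}^d\partial_i^2 ,
$$
so that $\Delta^h\varphi\to\Delta^0\varphi$ uniformly as $h\to0$ for
$\varphi\in C_0^\infty(\R^d)$. Finally, let
$$
\mathcal N=\{e_i,\ e_i+e_j,\ e_i-e_j:\ 1\leq i\neq j\leq d\}.
$$
The reflections in the hyperplanes $v^\perp$, $v\in\mathcal N$, generate
the group of signed permutations of the coordinates.

\subsubsection{The process}
Let $n>1$ be the mass and $\kappa=n^{1/d}$ the boundary capacity. The state
at time $k$ consists of a visited set $V^k$, a mass distribution $\mu^k$
and an odometer $u^k$. Initially $V^0=\{0\}$, $\mu^0=n\delta_0$, $u^0=0$.
A site $x$ is \emph{unstable} at time $k$ if
\begin{itemize}
\item[(a)] $x\in\partial V^k$ and $\mu^k(x)>\kappa$, or
\item[(b)] $x\in\Int V^k$ and $\mu^k(x)>0$.
\end{itemize}
When $x$ \emph{topples}, its entire mass is shared equally among its
neighbours, these neighbours join the visited set, and the odometer at $x$
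increases by the mass sent. Hence
\begin{equation}\label{balance}
\mu^k=n\delta_0+\Delta u^k .
\end{equation}
Fix a sequence in which every site of $\Z^d$ occurs infinitely often. At
step $k$ its $k$-th term topples if it is unstable, and otherwise nothing
happens. By Lemma \ref{Lem-final} below, $(V^k,\mu^k,u^k)$ tends to a final
state $(V,\mu,u)$. Our arguments allow any choice of the sequence for each
$n$, so we need not know that the final state is independent of it.

\subsection{Main results}
Let $h=n^{-1/d}=1/\kappa$. For $\xi\in h\Z^d$ set
$Q_h(\xi)=\xi+[-h/2,h/2)^d$, and for $E\subset h\Z^d$ set
$E^\square=\bigcup_{\xi\in E}Q_h(\xi)$. The scaled visited set is $V_h=hV$.
The scaled odometer $u_h:\R^d\to[0,\infty)$ equals $h^2u(\xi/h)$ on
$Q_h(\xi)$. We prove \cite[Theorem 5.3]{AS} in the following form.

\begin{theorem}\label{Thm-main}
Every sequence of scales tending to $0$ has a subsequence $h_k$ for which
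there is a compactly supported non-negative function
$u_0\in C(\R^d\setminus\{0\})$, Lipschitz outside every neighbourhood of
the origin, with the following properties. Set $u_0(0)=+\infty$ and
$V_0=\supp u_0$.
\begin{itemize}
\item[\normalfont(i)] $u_{h_k}\to u_0$ locally uniformly in
$\R^d\setminus\{0\}$.
\item[\normalfont(ii)] $\Delta^0u_0=-\delta_0$ in $\{u_0>0\}$, as
distributions.
\item[\normalfont(iii)] The set
$\bigcup_{m\geq1}\bigcap_{k\geq m}V_{h_k}^\square$ has interior $\{u_0>0\}$
and closure $V_0$. Moreover, for each $0<\e<1$ and all large $k$,
$$
(1-\e)V_0\subset V_{h_k}^\square\subset(1+\e)V_0 .
$$
\item[\normalfont(iv)] If $x,y\in\R^d$, $y-x$ is parallel to a vector of
$\mathcal N$, and $|x|\leq|y|$, then $u_0(x)\geq u_0(y)$.
\item[\normalfont(v)] $\partial V_0$ is locally a Lipschitz graph.
\end{itemize}
\end{theorem}

\begin{remark}
The wording differs from \cite{AS} in two places. In (ii) we display the
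factor $1/(2d)$ that the continuous Laplacian inherits from the discrete
one. Part (iii) is printed in \cite{AS} as an equality between $V_0$ and
the lower limit of the sets $V_{h_k}^\square$. What is proved there is that
the interior of this lower limit is $\{u_0>0\}$, and we understand the
equality in the same way. Neither argument decides which points of the null
set $\partial V_0$ belong to the lower limit. The two-sided inclusion in
(iii) is stronger than what is proved in \cite{AS}, and gives convergence
in the Hausdorff distance.
\end{remark}

The plan is as follows. We prove monotonicity by examining the first
toppling that could violate it, and restate it as monotonicity under weak
majorization. The size of the cluster then comes from counting boundary
sites, and the gradient bound from the fact that at most $n$ units of mass
end up in a half-space. Majorization also describes the toppled set by a
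uniformly Lipschitz gauge. We pass to the limit in the gauges together with
the odometers. The limiting domain is then automatically Lipschitz and
connected, and $u_0$ is positive in it by the strong maximum principle. No
lower bound on the discrete odometer is needed.

Only textbook analysis is assumed: the Arzel\`a--Ascoli theorem, the
Riemann--Lebesgue lemma, Weyl's lemma, and the strong maximum principle in
$\R^d$. In subsection \ref{sub-ASM} we also recover the result of
\cite{AS} on the Abelian sandpile.

\section{Stabilization of the model}

The count of boundary sites in the next proof is that of
\cite[Proposition 2.1]{AS}, and the quadratic weight is borrowed from
\cite{LP}.

\begin{lem}[The final state]\label{Lem-final}
The sets $V^k$ are eventually equal to a finite set $V$, the odometers
$u^k$ increase to a finite limit $u$, and $\mu^k\to\mu=n\delta_0+\Delta u$.
The toppled set $D=\{u>0\}$ contains $0$ and equals $\Int V$, and $V$
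consists of $D$ and its neighbours. Moreover,
\begin{equation}\label{mass}
\mu=0\ \text{ off }\partial V,\qquad
\frac{\kappa}{2d}\leq\mu\leq\kappa\ \text{ on }\partial V,\qquad
\sum_x\mu(x)=n .
\end{equation}
\end{lem}

\begin{proof}
A site $x\neq0$ is first visited when a neighbouring \emph{boundary} site
topples. So $x$ receives mass at least $\kappa/(2d)$, and the origin starts
with more than that. A site keeps its mass until it topples, and from then
on it is interior. Thus $\mu^k\geq\kappa/(2d)$ on $\partial V^k$, and
$\#\partial V^k\leq M:=2dn/\kappa$. The finite set $V^k$ is connected and
contains $0$, and each hyperplane $\{x_i=m\}$ that meets $V^k$ also meets
$\partial V^k$. Hence $V^k\subset[-M,M]^d$, and these increasing sets are
eventually constant. Since $\Delta|x|^2=1$, summation by parts in
\eqref{balance} gives
$$
\sum_xu^k(x)=\sum_x|x|^2\mu^k(x)\leq ndM^2 .
$$
So $u^k$ and $\mu^k$ converge. Each site is stable just after each of its
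infinitely many turns, and \eqref{mass} follows. A site of $\Int V$ has
held positive mass and ends with none, so it has toppled; thus $D=\Int V$.
The origin has toppled because $n>\kappa$. The description of $V$ now
follows from the toppling rule.
\end{proof}

\section{Discrete geometry of the sandpile}

\subsection{Directional monotonicity}
The next statement, and the idea of proving it by reflection, are from
\cite[Theorem 4.5]{AS}. We replace the appeal to minimality by an induction
along the topplings, of the kind used to prove least action principles
\cite{FLP}. For the Abelian sandpile, monotonicity has also been obtained
by induction along parallel topplings \cite{BG}; see \cite{B}.

\begin{prop}\label{Prop-mono}
If $a,b\in\Z^d$, $b-a$ is parallel to a vector of $\mathcal N$, and
$|a|\leq|b|$, then $u(a)\geq u(b)$.
\end{prop}

\begin{proof}
Assume $a\neq b$, and let $x\mapsto x^*$ be the reflection that exchanges
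$a$ and $b$. Its linear part is a signed permutation, so it preserves
$\Z^d$. Let $H$ be the set of sites with $|x-b|<|x-a|$, and $\overline H$
the set of sites with $|x-b|\leq|x-a|$. Then $b\in H$, $0\notin H$, and
\begin{equation}\label{cross}
x\in H,\ y\sim x\quad\Longrightarrow\quad y\in\overline H\ \text{ or }\ y=x^* .
\end{equation}
Indeed, if $y\notin\overline H$ then $|y-x^*|<|y-x|=1$.

We claim that $u(x)\leq u(x^*)$ on $H$. If not, take the least $k$ such
that $u^{k+1}(x)>u(x^*)$ for some $x\in H$. This site $x$ topples at step
$k+1$. We have
\begin{equation}\label{before}
u^k(y)\leq u(y^*)\qquad\text{for }y\in\overline H\cup\{x^*\}.
\end{equation}
On $H$ this holds by the choice of $k$, and on the mirror because
$u^k\leq u$. For $y=x^*$ it follows from
$u^k(x^*)\leq u(x^*)<u^{k+1}(x)\leq u(x)$. Averaging over the neighbours of
$x$ and using \eqref{cross}, we get
\begin{equation}\label{average}
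Pu^k(x)\leq Pu(x^*).
\end{equation}
Since $x\neq0$, it follows from \eqref{balance} that
$$
u(x^*)<u^{k+1}(x)=u^k(x)+\mu^k(x)=Pu^k(x)\leq Pu(x^*)\leq u(x^*)+\mu(x^*).
$$
Thus $\mu(x^*)>0$, so $x^*\in\partial V$ and $u(x^*)=0$. The same line now
gives $\mu^k(x)\leq\mu(x^*)\leq\kappa$. Hence $x$ topples by rule (b), and
every $y\sim x$ lies in $V^k$.

We check that $y^*\in V$ for each such $y$, which contradicts
$x^*\in\partial V$. If $y\notin H$, then $y^*\in\{x,y\}\subset V$ by
\eqref{cross}. If $y\in H$, then $y\neq0$, so $y$ has a neighbour $z$ with
$u^k(z)>0$. By \eqref{cross}, either $y^*=z\in V$, or $z\in\overline H$. In
the latter case $u(z^*)>0$ by \eqref{before}, and the neighbour $y^*$ of
$z^*$ is again in $V$.
\end{proof}

\subsection{Majorization}
For $x\in\R^d$ and $1\leq m\leq d$, let $s_m(x)$ be the sum of the $m$
largest of the numbers $|x_i|$. Each $s_m$ is a norm, invariant under
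signed permutations, and $|x|_\infty=s_1(x)\leq s_m(x)\leq|x|_1$. The order
of \emph{weak majorization} is defined by
$$
x\preceq y\quad\Longleftrightarrow\quad s_m(x)\leq s_m(y)\ \text{ for all }m .
$$
The following proof is the classical transfer argument of Muirhead
\cite{M}; see \cite{EP} for general reflection groups.

\begin{cor}\label{Cor-major}
If $x,y\in\Z^d$ and $x\preceq y$, then $u(x)\geq u(y)$.
\end{cor}

\begin{proof}
By Proposition \ref{Prop-mono} with $|a|=|b|$, the function $u$ is
invariant under signed permutations. So it suffices to prove
$u(x)\geq u(y)$ whenever $x_1\geq\dots\geq x_d\geq0$ and $y\in\Z^d$
satisfies
\begin{equation}\label{partial}
\sum_{l\leq m}(y_l-x_l)\geq0\qquad\text{for all }m .
\end{equation}
We use induction on $|y-x|_1$. If $y\neq x$, let $i$ be the first index
with $y_i\neq x_i$; then $y_i>x_i\geq0$. If there is no index $j$ with
$y_j<x_j$, put $y'=y-e_i$. Otherwise take the first such $j$ and put
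$y'=y-e_i+e_j$; here $j>i$, so $y_i>x_i\geq x_j>y_j$. In both cases
$|y'|\leq|y|$, and Proposition \ref{Prop-mono} gives $u(y')\geq u(y)$. The
sums in \eqref{partial} that change were at least $y_i-x_i\geq1$ and drop
by $1$. Thus $y'$ satisfies \eqref{partial}, and $|y'-x|_1<|y-x|_1$.
\end{proof}

\subsection{The size of the cluster}
We place $D$ between a diamond and a cube. Such bounds are known for the
Abelian sandpile \cite{LR}, and \cite[Remark 5.4]{AS} suggests deriving
them from monotonicity.

\begin{lem}\label{Lem-size}
Let $L=\max_{x\in D}|x|_\infty$. For large $n$ we have
$c\kappa\leq L\leq C\kappa$.
\end{lem}

\begin{proof}
Since $|x|_1\leq|y|_\infty$ implies $x\preceq y$, Corollary
\ref{Cor-major} gives
$$
\{x\in\Z^d:\ |x|_1\leq L\}\subset D\subset[-L,L]^d .
$$
So at least $(L/d)^{d-1}$ lattice lines parallel to $e_1$ meet $D$, and
each of them meets $\partial V$. On the other hand, at most $d(2L+1)^{d-1}$
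lattice lines parallel to the axes meet $D$. By Proposition
\ref{Prop-mono} each does so in a segment, and every site of $\partial V$
lies one step beyond an end of such a segment. Hence
$$
(L/d)^{d-1}\leq\#\partial V\leq2d(2L+1)^{d-1}.
$$
By \eqref{mass} and $n=\kappa^d$ we also have
$\kappa^{d-1}\leq\#\partial V\leq2d\kappa^{d-1}$. The lemma follows.
\end{proof}

\section{Analysis of the limiting shape}

From now on $n$ is large enough for Lemma \ref{Lem-size} to apply.

\subsection{The gradient bound}
As in \cite{AS}, we apply the maximum principle to a discrete derivative,
which stability controls at the free boundary. Working in a half-space lets
us compare it with an explicit function.

\begin{lem}\label{Lem-grad}
If $x\sim y$, then $|u(x)-u(y)|\leq Cn(1+|x|)^{1-d}$.
\end{lem}

\begin{proof}
Write $x=(x_1,x')$. For $x_1\geq0$ put
$$
w(x)=u(x)-u(x+e_1)\geq0,\qquad z=\max\{w-2d\kappa,\,0\}.
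$$
We claim that $\Delta z(x)\geq0$ when $x_1\geq1$. This is clear if
$z(x)=0$. If $z(x)>0$, then $u(x)>2d\kappa$, so $x\in D$. Also
$x+e_1\in D$, since otherwise $\mu(x+e_1)\geq u(x)/(2d)>\kappa$. Therefore
$\Delta z(x)\geq\Delta w(x)=0$. Next, summing $\Delta u=\mu$ over the
half-space $\{x_1\geq1\}$ gives
\begin{equation}\label{flux}
\sum_{x'}z(0,x')\leq\sum_{x'}w(0,x')=2d\sum_{x_1\geq1}\mu(x)\leq2dn .
\end{equation}

For $\theta\in T=[-\pi,\pi]^{d-1}$ define $t(\theta)\geq0$ by
$\cosh t(\theta)-1=\sum_j(1-\cos\theta_j)$. Then
$e^{-x_1t(\theta)+i\theta\cdot x'}$ is a discrete harmonic function of $x$.
As $t$ is bounded, $Ct^2\geq\cosh t-1\geq c|\theta|^2$, so
$t(\theta)\geq c|\theta|$. For $x_1\geq0$ set
$$
F(x)=\frac1{(2\pi)^{d-1}}\int_T\widehat z(\theta)\,
e^{-x_1t(\theta)+i\theta\cdot x'}\,d\theta,
\qquad
\widehat z(\theta)=\sum_{x'}z(0,x')e^{-i\theta\cdot x'} .
$$
The function $F$ is real, is harmonic for $x_1\geq1$, and equals $z$ for
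$x_1=0$. By \eqref{flux},
$$
|F(x)|\leq Cn\int_Te^{-cx_1|\theta|}\,d\theta\leq Cn(1+x_1)^{1-d}.
$$
This bound and the Riemann--Lebesgue lemma show that $F\to0$ at infinity,
while $z$ has finite support. If the subharmonic function $z-F$ were
positive somewhere, it would attain a positive maximum, and this value
would spread from neighbour to neighbour up to the plane $x_1=0$. Hence
$z\leq F$.

Where $w(x)\neq0$ we have $x_1\leq L\leq C\kappa$, and so
$\kappa=n\kappa^{1-d}\leq Cn(1+x_1)^{1-d}$. Since $w\leq2d\kappa+F$, we
conclude that
$$
w(x)\leq Cn(1+x_1)^{1-d}\qquad\text{for }x_1\geq0 .
$$
Finally, a signed permutation takes any edge to an edge $\{x,x+e_j\}$ with
$x_1\geq x_l\geq0$ for all $l$. Proposition \ref{Prop-mono} then gives
$u(x)\geq u(x+e_j)\geq u(x+e_1)$. So the increment along this edge is at
most $w(x)$, and $x_1=|x|_\infty$.
\end{proof}

\subsection{Gauges}
Call $\rho:\R^d\to[0,\infty)$ a \emph{gauge} if it is Lipschitz, positive
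away from $0$, and satisfies $\rho(tx)=t\rho(x)$ for $t\geq0$. By
homogeneity, $\{\rho<1\}$ is a bounded star-shaped open set. It is the
interior of its closure $\{\rho\leq1\}$, and both sets have boundary
$\{\rho=1\}$.

\begin{lem}\label{Lem-gauge}
Let $X$ be $\Z^d$ or $\R^d$. Let $E\subset X$ be bounded, with
$L=\sup_{y\in E}|y|_\infty>0$, and suppose that $x\in E$ whenever $x\in X$
and $x\preceq y$ for some $y\in E$. Then there is a gauge $\rho$ such that
$X\cap\{\rho<1\}\subset E\subset\{\rho\leq1\}$ and
$$
\rho(x)\geq\frac{|x|_\infty}{L},\qquad
|\rho(x)-\rho(\tilde x)|\leq\frac dL\,|x-\tilde x|_1
\qquad(x,\tilde x\in\R^d).
$$
\end{lem}

\begin{proof}
Let $E'=\{y\in E:\ |y|_\infty\geq L/d\}$, and set
$$
N_y(x)=\max_m\frac{s_m(x)}{s_m(y)},\qquad\rho=\inf_{y\in E'}N_y .
$$
Each $N_y$ is a norm with
$|x|_\infty/|y|_\infty\leq N_y(x)\leq|x|_1/|y|_\infty$. This gives both
estimates, and also $\rho(x)\leq|x|_1/L$. If $x\in X$ and $\rho(x)<1$, then
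$x\preceq y$ for some $y\in E'$, so $x\in E$. If $x\in E'$, then
$\rho(x)\leq N_x(x)=1$. If $x\in E\setminus E'$, then
$\rho(x)\leq|x|_1/L<1$.
\end{proof}

The next fact is standard, and we include its proof.

\begin{lem}\label{Lem-graph}
For any gauge $\rho$, the set $\{\rho=1\}$ is locally a Lipschitz graph.
\end{lem}

\begin{proof}
Let $\Lambda$ be the Lipschitz constant of $\rho$, and let $\rho(a)=1$. If
$|x-a|\leq1/(4\Lambda)$ and $t\geq0$, then $\rho(x)\geq3/4$ and
$$
\rho(x+ta)\geq\rho(x+tx)-\Lambda t|x-a|\geq\rho(x)+t/2 .
$$
So in a small, thin cylinder centred at $a$ with axis $\R a$, each segment
parallel to $a$ meets $\{\rho=1\}$ in exactly one point $\xi+f(\xi)a$,
where $\xi\perp a$. The same inequality gives
$|f(\xi)-f(\tilde\xi)|\leq2\Lambda|\xi-\tilde\xi|$.
\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem \ref{Thm-main}]
\emph{Step 1: the odometers.}
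Let $U_h$ agree with $u_h$ on $h\Z^d$ and be multilinear on each cell of
this lattice. By Lemma \ref{Lem-size}, all $U_h$ and $u_h$ vanish outside a
fixed ball. Lemma \ref{Lem-grad} with $n=h^{-d}$ gives, on every cell,
$$
|\nabla U_h(x)|\leq C|x|^{1-d},\qquad|u_h(x)-U_h(x)|\leq Ch|x|^{1-d}.
$$
Integrating outwards along a ray, we also get
\begin{equation}\label{dominate}
0\leq U_h(x),\,u_h(x)\leq C|x|^{1-d}.
\end{equation}
Two points $x,y$ outside a ball can be joined outside it by a curve of
length at most $\pi|x-y|$. So the $U_h$ are uniformly bounded and uniformly
Lipschitz on $\{|x|\geq r\}$, for each $r>0$. The Arzel\`a--Ascoli theorem
gives a subsequence $h_k$ satisfying (i). The limit $u_0$ is non-negative,
compactly supported, and Lipschitz on each of these sets.

\smallskip
\emph{Step 2: the visited sets.}
By Corollary \ref{Cor-major}, Lemma \ref{Lem-gauge} applies to $D$ and
gives a gauge $\rho_D$. Put $\rho_h(x)=\rho_D(x/h)$. Since
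$c\leq hL\leq C$, the gauges $\rho_h$ are $C$-Lipschitz and satisfy
$\rho_h(x)\geq c|x|$. After passing to a further subsequence,
$\rho_{h_k}$ converges to a gauge $\rho$, uniformly on the unit sphere. Set
$\Omega=\{\rho<1\}$. Every site of $V$ is within distance $1$ of $D$, so
$$
\{\rho_h<1-Ch\}\subset(hD)^\square\subset V_h^\square\subset\{\rho_h\leq1+Ch\}.
$$
Consequently, for each $0<\e<1$ and all large $k$,
\begin{equation}\label{sandwich}
(1-\e)\overline\Omega\subset(h_kD)^\square\subset V_{h_k}^\square
\subset(1+\e)\overline\Omega ,
\end{equation}
where $D$ is the toppled set for $n=h_k^{-d}$. In particular $u_0=0$ on
$\{\rho>1\}$, and by continuity on $\R^d\setminus\Omega$.

\smallskip
\emph{Step 3: the equation.}
Let $\varphi\in C_0^\infty(\Omega)$. By \eqref{sandwich}, its support lies
in $(hD)^\square$ when $h=h_k$ and $k$ is large. On that set
$\Delta^hu_h=-h^{-d}\chi_{Q_h(0)}$ by Lemma \ref{Lem-final}. Hence
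$$
\int u_h\,\Delta^h\varphi\,dx=\int\varphi\,\Delta^hu_h\,dx
=-h^{-d}\int_{Q_h(0)}\varphi\,dx .
$$
The bound \eqref{dominate} is locally integrable, so dominated convergence
yields $\int u_0\,\Delta^0\varphi\,dx=-\varphi(0)$. That is,
$\Delta^0u_0=-\delta_0$ in $\Omega$.

By Weyl's lemma, $u_0$ is harmonic in $\Omega\setminus\{0\}$, which is
connected because $\Omega$ is star-shaped and $d\geq2$. It is non-negative,
and the equation shows that it is not identically zero. By the strong
maximum principle it is positive there. Thus
$$
\{u_0>0\}=\Omega,\qquad V_0=\overline\Omega,\qquad\partial V_0=\{\rho=1\}.
$$
This proves (ii). By \eqref{sandwich} the lower limit of the sets
$V_{h_k}^\square$ lies between $\Omega$ and $\overline\Omega$, and (iii)
follows. Lemma \ref{Lem-graph} gives (v).

\smallskip
\emph{Step 4: monotonicity.}
Let $0\neq x\preceq y$ and $0<\lambda<1$. Then $s_m(\lambda x)<s_m(y)$ for
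all $m$. For small $h$ the centres of the cubes containing $\lambda x$ and
$y$ satisfy the same inequalities, so $u_h(\lambda x)\geq u_h(y)$ by
Corollary \ref{Cor-major}. Letting $h=h_k\to0$ and then $\lambda\to1$, we
obtain
\begin{equation}\label{limit-major}
x\preceq y\quad\Longrightarrow\quad u_0(x)\geq u_0(y),
\end{equation}
which also holds for $x=0$. In (iv) we may write $x=p+\alpha v$ and
$y=p+\beta v$ with $v\in\mathcal N$, $p\perp v$ and $|\alpha|\leq|\beta|$.
Then $x$ is a convex combination of $y$ and its signed permutation
$p-\beta v$. So $x\preceq y$, and (iv) follows.
\end{proof}

\subsection{Application to the Abelian sandpile}\label{sub-ASM}
In this model $n$ chips start at the origin, and a site with at least $2d$
chips may topple by giving one to each neighbour. The process stops after
finitely many steps, and the odometer $u$ counts the topplings at each
site. Define $u_h$ as before. Pegden and Smart \cite{PS} proved that $u_h$
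converges, locally uniformly in $\R^d\setminus\{0\}$, to a compactly
supported function $v_0\geq0$ that is continuous away from the origin and
tends to $+\infty$ there. Set $v_0(0)=+\infty$. The following is
\cite[Theorem 4.7]{AS}.

\begin{theorem}
The function $v_0$ has the monotonicity in Theorem
\ref{Thm-main}\,{\normalfont(iv)}, and $\partial\{v_0>0\}$ is locally a
Lipschitz graph.
\end{theorem}

\begin{proof}
Up to \eqref{average}, the proof of Proposition \ref{Prop-mono} uses only
that $u^k$ increases from $0$ to $u$, one site at a time. In the present
model, the toppling site $x\neq0$ holds $2d\,\Delta u^k(x)\geq2d$ chips,
while $x^*$ ends with fewer than $2d$. Therefore
$$
u(x^*)<u^{k+1}(x)=u^k(x)+1\leq Pu^k(x)\leq Pu(x^*)<u(x^*)+1,
$$
which is impossible for the integers $u(x^*)$ and $u^{k+1}(x)$. So
Proposition \ref{Prop-mono} holds for this model, and with it Corollary
\ref{Cor-major} and Step 4 above. By \eqref{limit-major}, Lemma
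\ref{Lem-gauge} applies to $E=\{v_0>0\}\subset\R^d$. Since $E$ is open, it
equals $\{\rho<1\}$, and Lemma \ref{Lem-graph} completes the proof.
\end{proof}

\subsection{Concluding remarks}
Like the theorem of \cite{AS}, Theorem \ref{Thm-main} concerns
subsequential limits. The argument does not address uniqueness of the
limit, its convexity, or the condition satisfied on $\partial V_0$. For the
related problem with Dirichlet data, these questions are treated in
\cite{FS}.

\end{document}
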